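\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\def\phi{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\hS}{\widehat\Sigma}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Strong stability and Brakke flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lotay and Schulze \cite{LS} proved that an enhanced Brakke flow which starts
near a strongly stable minimal submanifold $\Sigma$, in its homology class and
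with less than twice its volume, converges smoothly to $\Sigma$. This note gives
a direct proof. We read off the convexity of the squared distance to $\Sigma$
from the second variation formula, and obtain weak convergence of the flow by
inserting explicit test functions in Brakke's inequality. The only substantial
result quoted is Brakke's regularity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Tsai and Wang \cite{TW} introduced a pointwise stability condition for a compact
minimal submanifold $\Sigma^n$ of a Riemannian manifold $(M^{n+m},g)$. For a
normal vector $v$, let $A_v$ be the shape operator and let
$R_v(e)=(R(e,v)v)^\top$ be the curvature operator on the tangent space of
$\Sigma$. Then $\Sigma$ is \emph{strongly stable} if
\begin{equation}\label{eq:ss}
-\tr R_v-|A_v|^2>0\qquad\text{for all nonzero } v\in N\Sigma .
\end{equation}
They proved that such a $\Sigma$ is locally unique among compact minimal
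submanifolds, and that it attracts the mean curvature flow of every
$C^1$-close submanifold. Lotay and Schulze carried both results over to weak
objects. For uniqueness their statement is the following.

\begin{theorem}[Theorem 1.3, \cite{LS}]\label{thm:unique}
A compact, strongly stable minimal submanifold $\Sigma^n\subset M$ has a tubular
neighbourhood $U$ such that the only stationary integral varifolds of dimension
at least $n$ supported in $U$ are the multiples of $\Sigma$.
\end{theorem}

Their main result concerns Ilmanen's enhanced Brakke flows, whose definition is
recalled in Section \ref{sec:flows}. We write $\bfM$ for mass and $|\Sigma|$ for
the volume of $\Sigma$.

\begin{theorem}[Theorem 1.4, \cite{LS}]\label{thm:main}
A compact, oriented, strongly stable minimal submanifold $\Sigma^n\subset M$ has
a tubular neighbourhood $U$ with the following property. If $\Gamma$ is an
integral $n$-current in $U$, homologous to $\Sigma$ in $U$, with
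$\bfM[\Gamma]<2|\Sigma|$, then every enhanced Brakke flow $\{\mu_t\}_{t\ge0}$
starting at $\Gamma$ is nonzero for all $t$ and converges smoothly to $\Sigma$
as $t\to\infty$.
\end{theorem}

\begin{remark}
Throughout, $\Sigma$ is connected and $M$ is complete. These conventions are
tacit in \cite{LS}, where $\Sigma$ carries a single multiplicity and no mass
enters from infinity. Completeness can be dropped for flows which stay in a
compact set on each bounded time interval.
\end{remark}

The proof in \cite{LS} starts from a Hessian estimate for the squared distance
to $\Sigma$ \cite[Proposition 4.1]{TW}, which rests on expansions of the
connection in adapted frames. It then uses White's barrier theorem
\cite[Theorem 14.1]{White}, the positivity of the least mass in a nontrivial
homology class, the compactness theorem for integral Brakke flows, the constancy
theorem for stationary varifolds, and Brakke's regularity theorem.

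We quote only the last of these results. The Hessian estimate turns out to be
the second variation formula before integration. It controls the tilt of a plane
as well as its distance from $\Sigma$. The tilt term is discarded in \cite{LS};
keeping it lets us identify the limit of $\mu_t$ by solving a Poisson equation
on $\Sigma$, without extracting a limit flow. We do not even need to know that
the limiting multiplicity is an integer, since Brakke's theorem only requires
it to lie strictly between $0$ and $2$. The barrier theorem is replaced by
Gronwall's lemma, and the lower mass bound comes from a degree.

Several ideas are borrowed. The Hessian estimate, tilt term included, is due to
Tsai and Wang, and only our derivation differs. The barrier $e^{ct}\psi$ below
and the use of homology to prevent vanishing come from \cite{LS}. Inserting a
truncated barrier in Brakke's inequality goes back to \cite[\S\S3.6--3.7]{Brakke},
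and is also how White's theorem is proved. The Poisson equation argument is a
quantitative variant of the usual proof of the constancy theorem.

Both theorems are proved in Section \ref{sec:flows}, and Section
\ref{sec:applications} records two by-products. The appendix states the local
regularity theorem and carries out the routine check of its hypotheses.

\section{Convergence of enhanced Brakke flows}\label{sec:flows}

We use the integrated form of Brakke's definition; see \cite{Lahiri} for its
equivalence with the differential form. An \emph{integral $n$-Brakke flow} is a
family of Radon measures $\{\mu_t\}_{t\ge0}$ on $M$, which for almost every $t$
come from integral $n$-varifolds with mean curvature $\bfH\in L^2_{\rm loc}$,
such that
\begin{equation}\label{eq:brakke}
\mu_t(\phi)-\mu_s(\phi)\le\int_s^t\!\!\int
\big(\partial_\tau\phi+\langle\nabla\phi,\bfH\rangle-\phi|\bfH|^2\big)
\,d\mu_\tau\,d\tau
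\end{equation}
for $0\le s\le t$ and all smooth, compactly supported $\phi\ge0$ on
$M\times[s,t]$. If $P$ denotes the tangent plane of the varifold, the definition
of $\bfH$ gives
\begin{equation}\label{eq:first}
\int\langle\nabla\phi,\bfH\rangle\,d\mu_\tau=-\int\tr_P\nabla^2\phi\,d\mu_\tau .
\end{equation}
All our flows have bounded total mass, so \eqref{eq:brakke} also holds when
$\phi$ is constant outside a compact subset of $M$. To see this, test with
$\eta_j^2\phi$, where $\eta_j\uparrow1$ are cut-off functions with
$\sup|\nabla\eta_j|\to0$, and absorb the cross term by Cauchy--Schwarz. In
particular $\mu_t(M)$ is nonincreasing.

An \emph{enhanced Brakke flow} \cite[\S8.1]{Ilmanen} starting at an integral
cycle $\Gamma$ is an integral $n$-Brakke flow together with a locally integral
$(n+1)$-current $T$ in $M\times[0,\infty)$ such that:
\begin{itemize}
\item[(i)] $\partial T=\Gamma\times\{0\}$, and the measure
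$B\mapsto\bfM[T\res(M\times B)]$ on $[0,\infty)$ is absolutely continuous;
\item[(ii)] $\mu_0$ is the mass measure of $\Gamma$, and $\mu_t(M)\le\mu_0(M)$;
\item[(iii)] for every $t$, $\mu_t$ dominates the mass measure of
$\Gamma_t:=\pi_\#\partial\big(T\res(M\times[t,\infty))\big)$, where $\pi$ is the
projection to $M$.
\end{itemize}

From now on $\Sigma$ is compact, minimal and strongly stable, and
$\psi=\frac12\dist(\cdot,\Sigma)^2$. Give the bundle of unoriented $n$-planes in
$TM$ a Riemannian metric for which the projection to $M$ does not increase
distances, and let $\hS=\{T_y\Sigma:y\in\Sigma\}$.

\begin{proposition}\label{prop:hess}
There are $\eps,c>0$ such that $K=\{\psi\le2\eps\}$ lies in a tubular
neighbourhood of $\Sigma$ and, for every $x\in K$ and every $n$-plane
$P\subset T_xM$,
\begin{equation}\label{eq:hess}
\tr_P\nabla^2\psi\ \ge\ c\,\dist(P,\hS)^2\ \ge\ c\,\psi(x).
\end{equation}
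\end{proposition}

\begin{proof}
The second inequality is clear. At points of $\Sigma$, the Hessian
$\nabla^2\psi$ is the orthogonal projection onto $N\Sigma$, so there
$\tr_P\nabla^2\psi>0$ unless $P\in\hS$. By compactness it therefore suffices to
treat planes $P$ close to $\hS$.

Such a plane is tangent to a normal graph. That is, $P=dF_1(T_y\Sigma)$, where
$F_s=\exp(sV)$ for a normal field $V$ defined near $y\in\Sigma$. The point $y$
and the $1$-jet $\xi=(v,L)=(V(y),\nabla^\perp V(y))$ are smooth coordinates for
$P$, in which $\hS=\{\xi=0\}$. Let $j(y,\xi)$ be the logarithm of the Jacobian
of $F_1$ at $y$. This is a smooth function, and the pointwise second variation
formula \cite[\S3]{Simons} says that
\begin{equation}\label{eq:second}
j(y,s\xi)=\tfrac12s^2Q(\xi)+O(s^3),\qquad Q(\xi)=|L|^2-|A_v|^2-\tr R_v .
\end{equation}
Indeed, $dF_s(e)$ is the Jacobi field with initial value $e$ and initial
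derivative $Le-A_ve$. Hence $F_s^*g=I-2sA_v+s^2(L^*L+A_v^2-R_v)+O(s^3)$ at $y$,
and we take $\frac12\log\det$, using $\tr A_v=0$.

Now $\nabla\psi\circ F_s=s\,\partial_sF_s$, so the first variation of the area
element gives
\[
\tr_P\nabla^2\psi=\operatorname{div}_P\nabla\psi
=\frac{d}{ds}\Big|_{s=1}j(y,s\xi)=Q(\xi)+O(|\xi|^3).
\]
By \eqref{eq:ss} the form $Q$ is positive definite, and $\dist(P,\hS)\le C|\xi|$.
\end{proof}

The neighbourhood in both theorems is $U=\{\psi<\eps\}$. The next result needs
neither an orientation nor the current $T$. Constants $C$ may depend on the flow
and on the test functions, but not on time.

\begin{proposition}\label{prop:weak}
Let $\{\mu_t\}_{t\ge0}$ be an integral $n$-Brakke flow of bounded mass with
$\spt\mu_0\subset\overline U$, and put
$\theta=\lim_{t\to\infty}\mu_t(M)/|\Sigma|$. Then
\begin{itemize}
\item[(a)] $\psi\le\eps e^{-ct}$ on $\spt\mu_t$;
\item[(b)] $\mu_t\to\theta\,\cH^n\res\Sigma$ weakly as $t\to\infty$.
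\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose a smooth nondecreasing $\chi:\R\to[0,1]$ which vanishes exactly on
$(-\infty,\eps]$, is convex near $\eps$, and equals $1$ on $[2\eps,\infty)$.
Then $\chi''\ge-C\chi$. Put $u=e^{ct}\psi$ and $\phi=\chi(u)$. Outside $K$ we
have $\phi=1$, while on $K$ the estimate \eqref{eq:hess} gives
\[
\partial_t\phi-\tr_P\nabla^2\phi
=\chi'(u)\,e^{ct}\big(c\psi-\tr_P\nabla^2\psi\big)-\chi''(u)\,|\nabla^Pu|^2
\le Ce^{2ct}\phi .
\]
Since $\mu_0(\phi)=0$, \eqref{eq:brakke} and \eqref{eq:first} yield
$\mu_t(\phi)\le C\int_0^te^{2cs}\mu_s(\phi)\,ds$. By Gronwall's lemma
$\mu_t(\phi)=0$ for all $t$, which is (a).

(b) By (a), only the values of a test function near $\overline U$ matter.
Testing with $1+\psi$ and using \eqref{eq:hess}, we find
\begin{equation}\label{eq:energy}
\int_0^\infty E(t)\,dt<\infty,\qquad\text{where}\quad
E(t)=\int\big(|\bfH|^2+\dist(P,\hS)^2\big)\,d\mu_t .
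\end{equation}

Let $\phi\ge0$ be a smooth function on $M$ with mean value $\bar\phi$ on
$\Sigma$. Solve $\Delta_\Sigma w=\phi-\bar\phi$ on $\Sigma$, and extend $w$
smoothly to $M$. As $\Sigma$ is minimal, the smooth function
$\phi-\bar\phi-\tr_P\nabla^2w$ of the plane $P$ vanishes on $\hS$. Over $K$ it
is therefore bounded by $C\dist(P,\hS)$. By \eqref{eq:first} and
Cauchy--Schwarz, for almost every $s$,
\[
\mu_s(\phi)-\bar\phi\,\mu_s(M)
\le\int\big(C\dist(P,\hS)-\langle\nabla w,\bfH\rangle\big)\,d\mu_s
\le C\sqrt{E(s)} .
\]
Also \eqref{eq:brakke} gives $\mu_t(\phi)\le\mu_s(\phi)+C\int_{t-1}^t\sqrt E$
for $s\in[t-1,t]$. Averaging over these $s$, we obtain
\[
\mu_t(\phi)\le\bar\phi\,\mu_{t-1}(M)+C\int_{t-1}^t\sqrt{E(s)}\,ds .
\]
The last term tends to zero by \eqref{eq:energy}, so
$\limsup_{t\to\infty}\mu_t(\phi)\le\theta\int_\Sigma\phi$. The same bound for
$\max_K\phi-\phi$ gives $\liminf_{t\to\infty}\mu_t(\phi)\ge\theta\int_\Sigma\phi$.
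\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:weak} applies, and $\theta\le\bfM[\Gamma]/|\Sigma|<2$. We
show that the mass stays bounded away from zero.

Let $p:K\to\Sigma$ be the nearest point projection. Let $\omega$ be a compactly
supported $n$-form on $M$ which equals $p^*\mathrm{vol}_\Sigma/|\Sigma|$ on $K$,
and put $k(t)=\Gamma_t(\omega)$. Since $d\omega=0$ on $K$ and $\Gamma_0=\Gamma$
is homologous to $\Sigma$ in $U$, we have $k(0)=1$. For $s<t$,
\[
|k(t)-k(s)|\le\sup|d\omega|\;\bfM\big[T\res(M\times[s,t))\big],
\]
so $k$ is continuous by (i). For almost every $t$ the slice $\Gamma_t$ is an
integral cycle, and by (iii) and Proposition \ref{prop:weak}(a) it is supported
in $\overline U$. Then $p_\#\Gamma_t$ is an integral $n$-cycle in $\Sigma$,
hence an integer multiple of $\Sigma$, and that integer is $k(t)$. It follows
that $k\equiv1$, and (iii) gives
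\[
1=\Gamma_t(\omega)\le\sup|\omega|\;\mu_t(M)\qquad\text{for all }t\ge0 .
\]

Thus the flow never vanishes, its support approaches $\Sigma$ uniformly, and
$\mu_t\to\theta\,\cH^n\res\Sigma$ with $0<\theta<2$. By Brakke's regularity
theorem (Theorem \ref{thm:reg}), $\theta=1$ and the convergence is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
A stationary integral $n$-varifold supported in $U$ is a constant Brakke flow,
so it is a multiple of $\Sigma$ by Proposition \ref{prop:weak}(b). If $P$ is a
plane of dimension $l>n$ over $U$, then $\tr_P\nabla^2\psi$ is $l/n$ times the
average of the traces over the $n$-planes in $P$, and so is positive by
\eqref{eq:hess}. Its integral over a stationary $l$-varifold supported in $U$
is zero, so any such varifold vanishes.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{General integral Brakke flows}
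The orientation and the current $T$ served only to exclude $\theta=0$. So let
$\Sigma$ be possibly nonorientable, and take any integral $n$-Brakke flow of
bounded mass with $\spt\mu_0\subset U$ and $\mu_0(M)<2|\Sigma|$. Then either its
mass tends to zero or it converges smoothly to $\Sigma$.

\subsection{Global statements}
Suppose that $\exp:N\Sigma\to M$ is a diffeomorphism and that
$\tr_P\nabla^2\psi>0$ for all $n$-planes at points outside $\Sigma$. The proof
of Proposition \ref{prop:hess} then works for every $\eps$, with $c$ depending
on $\eps$. Hence both theorems hold with $U=M$ for compactly supported data.
This is the situation of the special holonomy examples in \cite[\S3.2]{LS},
for which the convexity of $\psi$ is proved in \cite{TW2}.

\appendix

\section{Brakke's regularity theorem}

The local regularity theorem originates in \cite{Brakke}, with complete proofs
in \cite{KT,Ton}. We quote a special case of \cite[Theorems 2.2 and 2.3]{ST},
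under the integrality hypothesis (A1$'$) of that paper.

A flow in $\R^N$ has \emph{forcing term} $X$ if \eqref{eq:brakke} holds with
$\langle\nabla\phi-\phi\bfH,X^\perp\rangle$ added to the integrand. For an
$n$-plane $S$ through $0$, identified with its orthogonal projection, let
$Z_r=\{|Sx|<r\}$. Let $\zeta\ge0$ be the fixed cut-off function denoted
$\phi_S^2$ in \cite{ST}; it is a smooth function of $Sx$ supported in $Z_1$.
H\"older norms are parabolic.

\begin{theorem}\label{thm:local}
Given $\nu\in(0,1)$ and $\Lambda\ge1$, there is $\delta>0$ as follows. Let
$\{\mu_t\}_{-1\le t\le0}$ be an integral $n$-Brakke flow in $Z_2$ with forcing
term $X$, such that
\begin{itemize}
\item[(1)] $\mu_t(B_\rho(x))\le\Lambda\rho^n$ for all balls in $Z_2$ and all $t$;
\item[(2)] $|X|\le\delta$, and every $\spt\mu_t$ lies within distance $\delta$
of $S$;
\item[(3)] $\mu_{-4/5}(\zeta)\le(2-\nu)\int_S\zeta$;
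\item[(4)] the support of $d\mu_t\,dt$ meets $Z_\nu\times\{0\}$.
\end{itemize}
Then for $-\frac14\le t<0$ the set $\spt\mu_t\cap Z_{1/2}$ is the graph of a
function $f(\cdot,t)$ over $S\cap Z_{1/2}$, and $\|f\|_{C^{1,1/2}}\le1$. If also
$\|X\|_{C^{0,1/2}}\le\delta$, then $\|f\|_{C^{2,1/2}}\le1$ and the graph moves
classically with normal velocity $\bfH+X^\perp$.
\end{theorem}

We used it in the following standard form, which has nothing to do with
stability.

\begin{theorem}\label{thm:reg}
Let $\Sigma^n\subset M$ be a closed connected submanifold and let
$\{\mu_t\}_{t\ge0}$ be an integral $n$-Brakke flow. Suppose that, as
$t\to\infty$, we have $\sup_{\spt\mu_t}\dist(\cdot,\Sigma)\to0$ and
$\mu_t\to\theta\,\cH^n\res\Sigma$ with $0<\theta<2$. Then for large $t$ we have
$\mu_t=\cH^n\res\Sigma_t$, where $\Sigma_t$ is a smooth normal graph over
$\Sigma$ tending to $\Sigma$ in $C^\infty$.
\end{theorem}

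\begin{proof}
Embed a compact neighbourhood of $\Sigma$ isometrically in $\R^N$. For large $t$
the flow is then a flow in $\R^N$ whose forcing term is a bounded smooth
function of position and tangent plane \cite[\S2.2]{ST}. The mass is bounded, so
the monotonicity formula \cite[\S6]{KT} gives the scale-invariant bound (1) for
all large $t$. Fix $\nu\in(0,1)$ with $\theta<2-\nu$.

Given $y\in\Sigma$, set $S=T_y\Sigma$ and rescale the flow parabolically by
$1/r$ about $(y,t_0)$. Take first $r$ small and then any sufficiently large
$t_0$. In $B_4$ the rescaled supports lie within $O(r)$ of $S$, so the part of
the flow in $Z_2\cap B_3$ is a flow in $Z_2$. The rescaled forcing term is
$O(r)$, so (2) holds. Weak convergence gives (3) because $\theta<2-\nu$, and (4)
because $\theta>0$. The resulting $C^{1,1/2}$ bound makes the forcing term
$O(r)$ in $C^{0,1/2}$, once it is extended off the graph. So the second part of
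Theorem \ref{thm:local} applies, and interior Schauder estimates bound all
derivatives of $f$ independently of $t_0$. Cover $\Sigma$ by finitely many such
regions and interpolate with the uniform convergence. This shows that
$\Sigma_t=\spt\mu_t$ is a normal graph tending to $\Sigma$ in $C^\infty$.

For almost every large $t$, the multiplicity of $\mu_t$ on $\Sigma_t$ is
integer-valued, and lies in $W^{1,1}$ because $\bfH\in L^1$. It is therefore
constant, and equals $1$ since $\mu_t(M)/|\Sigma_t|\to\theta\in(0,2)$. For each
fixed test function $\phi\ge0$, the function $\mu_t(\phi)-Ct$ is nonincreasing
by \eqref{eq:brakke} and \eqref{eq:first}. Hence $\mu_t=\cH^n\res\Sigma_t$ at the
remaining large times as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brakke} K.~A. Brakke, \emph{The motion of a surface by its mean
curvature}, Mathematical Notes 20, Princeton University Press, 1978.

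\bibitem{Ilmanen} T.~Ilmanen, \emph{Elliptic regularization and partial
regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108}
(1994), no.~520.

\bibitem{KT} K.~Kasai and Y.~Tonegawa, \emph{A general regularity theory for
weak mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{50}
(2014), 1--68.

\bibitem{Lahiri} A.~Lahiri, \emph{Equality of the usual definitions of Brakke
flow}, arXiv:1705.08789.

\bibitem{LS} J.~D. Lotay and F.~Schulze, \emph{Consequences of strong stability
of minimal submanifolds}, Int. Math. Res. Not. IMRN (2020), no.~8, 2352--2360;
arXiv:1802.03941.

\bibitem{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{ST} S.~Stuvard and Y.~Tonegawa, \emph{End-time regularity theorem for
Brakke flows}, Math. Ann. (2024), doi:10.1007/s00208-024-02826-8;
arXiv:2212.07727.

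\bibitem{Ton} Y.~Tonegawa, \emph{A second derivative H\"older estimate for weak
mean curvature flow}, Adv. Calc. Var. \textbf{7} (2014), 91--138.

\bibitem{TW2} C.-J. Tsai and M.-T. Wang, \emph{Mean curvature flows in manifolds
of special holonomy}, J. Differential Geom. \textbf{108} (2018), 531--569.

\bibitem{TW} C.-J. Tsai and M.-T. Wang, \emph{A strong stability condition on
minimal submanifolds and its implications}, J. Reine Angew. Math. \textbf{764}
(2020), 111--156; arXiv:1710.00433.

\bibitem{White} B.~White, \emph{Topics in mean curvature flow}, lecture notes by
O.~Chodosh, Stanford University, 2015.

\end{thebibliography}

\end{document}
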